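\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{A short proof of the optimal lower bound\\ for monotonicity testing over hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order the hypergrid $[n]^d$ coordinate-wise. A monotonicity tester queries a function $f:[n]^d\to\NN$ in order to decide whether $f$ is monotone or differs from every monotone function on at least an $\eps$-fraction of the grid. Chakrabarty and Seshadhri proved that this takes $\Omega(\eps^{-1}d\log n-\eps^{-1}\log\eps^{-1})$ queries, even with adaptivity and two-sided error.

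We give a short, self-contained proof of their theorem, for all $n$, $d$ and $\eps\le 1/2$. The hard function is a sum of independent increments of very different sizes. Any $t$ queries cut out $t$ intervals, and in each interval the largest increment hides all the smaller ones. Adaptivity is handled by a union bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\D$ be a finite set with a partial order $\prec$. We call $f:\D\to\NN$ \emph{monotone} when $x\prec y$ implies $f(x)\le f(y)$, and \emph{$\eps$-far from monotone} when it disagrees with each monotone function on at least $\eps|\D|$ points. In monotonicity testing~\cite{EKK+00,GGLRS00}, a randomized algorithm has to tell these two cases apart by reading a few values of $f$. We allow it to be \emph{adaptive}, so queries may depend on earlier answers, and \emph{two-sided}, so it may err in either case.

Our domain is the hypergrid $[n]^d$ under the coordinate-wise order, where $[n]=\{0,\ldots,n-1\}$. Chakrabarty and Seshadhri gave a tester for this domain with $O(\eps^{-1}d\log n)$ queries~\cite{CS13}, and then a lower bound of $\Omega(\eps^{-1}d\log n-\eps^{-1}\log\eps^{-1})$~\cite{CS14}. We give a simpler proof of the lower bound, in the following explicit form. Logarithms are to base $2$ unless marked otherwise.

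\begin{theorem}\label{thm:main}
Let $n,d$ be positive integers and let $0<\eps\le 1/2$. An adaptive, two-sided monotonicity tester for functions $f:[n]^d\to\NN$, with distance parameter $\eps$ and error probability at most $\delta<1/2$, needs at least
\[
\frac{1-2\delta}{21}\cdot\frac{d\log n-\log\eps^{-1}}{\eps}
\]
queries.
\end{theorem}

The condition $\eps\le1/2$ includes every value treated in the earlier proofs~\cite{CS14,Bel18}. Some such condition is necessary, since no function is $\eps$-far from monotone when $\eps>1-n^{-d}$.

\subsection{Previous work}\label{sec:prev}

We know of two proofs of the lower bound. The original one~\cite{CS14} builds on work for the line $[n]$. There, Erg\"un et al.~\cite{EKK+00} had an $\Omega(\log n)$ bound for a restricted class of testers, and Fischer~\cite{Fis04} extended it to all testers. Following Fischer, Chakrabarty and Seshadhri round the probabilities of a tester and apply Ramsey's theorem to make it comparison-based. They then remove adaptivity for a specific family of functions, and count the members of this family that a query set can detect.

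The second proof, due to Belovs~\cite{Bel18}, is the simplest we know and the closest to ours. It avoids Ramsey theory by reading the digits of $f(x)$ off random labels in a binary tree. The leaves of the tester's decision tree are classified as good or bad, according to whether an extreme digit was seen. One estimate shows that bad leaves are rare. An induction shows that a good leaf is equally likely after a bit of the input is flipped, provided that the leaf does not ``cut'' this bit. A graph argument bounds the number of bits cut. Small $\eps$ is handled by a second pass, with a block construction credited to de Wolf and a different notion of bad leaf. Both proofs are written for $n$ a power of $2$.

Theorem~\ref{thm:main} concerns the range $\NN$, and we use exponentially large values freely. Belovs obtains a much smaller range, quasi-polynomial in $n^d$, and we do not recover this refinement. Small ranges also suffice for the bounds obtained from communication complexity, namely $\Omega(d)$ for the hypercube~\cite{BBM12} and $\Omega(d\log n)$ for non-adaptive testers on hypergrids~\cite{BRY14}.

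\subsection{Main ideas}\label{sec:ideas}

We list the domain in lexicographic order and randomize the \emph{increments} of the function. Each step from one point to the next has a color $c\in\{0,\ldots,K\}$, and there the function rises by a uniform random amount between $1$ and $M^c$. Here $M$ is huge. To destroy monotonicity, we choose one color and subtract a constant from all of its increments.

A set of $t$ queries reveals only the sums of the increments over $t$ disjoint intervals. If an interval contains a color above the chosen one, the randomness of that step hides the subtraction. So each interval is informative only about its largest color, and $t$ queries are informative about at most $t$ colors. The error in this statement tends to $0$ as $M$ grows, while the number of query sets stays fixed. We can therefore add up the error over \emph{all} query sets, which takes care of adaptivity.

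No decision tree has to be analyzed, so there are no good or bad leaves and no induction. The combinatorial lemma about query sets in both earlier proofs becomes the fact that $t$ intervals have at most $t$ maxima. The parameters $n$, $d$ and $\eps$ matter only in the choice of the coloring.

Several ingredients are borrowed. The lexicographic order, and the plan of hiding the violations at one scale in one part of the domain, come from~\cite{CS14}. The use of random values at separated scales in place of Ramsey theory comes from~\cite{Bel18}. Hiding a shift under large uniform noise is known in cryptography as smudging~\cite{AJL+12}, and sums in which large random increments hide small ones appear in the order-preserving encryption of Teranishi, Yung and Malkin~\cite{TYM14}. Paying for adaptivity with the number of possible choices is the idea behind complexity leveraging (see~\cite{BB04}). The proof does not invoke any result of these papers.

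\section{The reduction to colorings}\label{sec:reduction}

In this section $\D$ is any partial order on $N$ points. We name the points $0,1,\ldots,N-1$ so that $x\prec y$ implies $x\le y$. A \emph{$(t,\eps,\delta)$-tester} makes at most $t$ queries, accepts each monotone function with probability at least $1-\delta$, and accepts each $\eps$-far function with probability at most $\delta$.

For $1\le z<N$, \emph{step $z$} leads from point $z-1$ to point $z$. A \emph{$K$-coloring} gives each step $z$ a color $h(z)\in\{0,1,\ldots,K\}$. For points $x<y$, the largest color between them is denoted by
\[
h(x,y):=\max_{x<z\le y}h(z).
\]

\begin{definition}\label{def:hard}
A function $g:\D\to\NN$ \emph{reverses} color $c$ if $g(x)>g(y)$ for all $x<y$ with $h(x,y)=c$. A $K$-coloring is \emph{$\eps$-hard} if every function that reverses one of the colors $1,\ldots,K$ is $\eps$-far from monotone on $\D$.
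\end{definition}

\begin{theorem}\label{thm:reduction}
If $\D$ has an $\eps$-hard $K$-coloring, then every $(t,\eps,\delta)$-tester for functions $\D\to\NN$ satisfies $t\ge(1-2\delta)K$.
\end{theorem}

\subsection{Proving the reduction}\label{sec:proof}

Fix an $\eps$-hard $K$-coloring $h$ and a positive integer $M$. Independently for each step $z$, draw $X_z$ uniformly from $\{1,\ldots,M^{h(z)}\}$. For $1\le c\le K$, define
\[
f(x):=N^2M^K+\sum_{z=1}^{x}X_z,
\qquad
g_c(x):=f(x)-NM^c\cdot\big|\{1\le z\le x: h(z)=c\}\big|.
\]
The constant $N^2M^K$ keeps all values positive. The function $f$ is always monotone. If $h(x,y)=c$, then $g_c(y)-g_c(x)\le (y-x)M^c-NM^c<0$. Thus $g_c$ always reverses color $c$, and so it is $\eps$-far from monotone.

Given $Q\subseteq\D$, list $Q\cup\{0\}$ as $0=x_0<x_1<\cdots<x_s$. We say that $Q$ \emph{exposes} the colors $h(x_0,x_1),\ldots,h(x_{s-1},x_s)$. There are at most $|Q|$ of them. We write $\TV$ for total variation distance.

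\begin{claim}\label{clm:mask}
If $Q$ does not expose $c$, then $\TV(f|_Q,\,g_c|_Q)\le N^2/M$.
\end{claim}

\begin{proof}
Since $f(0)=g_c(0)$ is a constant, it is enough to compare the differences across the intervals $(x_{i-1},x_i]$. For $f$, these are the independent sums $Y_i:=\sum_{x_{i-1}<z\le x_i}X_z$. For $g_c$, they are $Y_i-k_iNM^c$, where $k_i$ is the number of steps of color $c$ in the $i$th interval.

Suppose $k_i>0$. As $c$ is not exposed, the interval also has a step $z$ of color greater than $c$. Then $X_z$ is uniform on at least $M^{c+1}$ consecutive integers, so shifting it by $k_iNM^c$ moves its distribution by at most $k_iN/M$ in total variation. Adding the other, independent, terms of $Y_i$ cannot increase this distance. By subadditivity over independent coordinates,
\[
\TV(f|_Q,\,g_c|_Q)\le\sum_{i=1}^s\TV(Y_i,\,Y_i-k_iNM^c)\le\sum_{i=1}^s\frac{k_iN}{M}\le\frac{N^2}{M}.\qedhere
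\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\cA$ be a $(t,\eps,\delta)$-tester. For $Q\subseteq\D$ and $\varphi:\D\to\NN$, let $a_Q(\varphi)$ be the probability that $\cA$, on input $\varphi$, queries exactly the set $Q$ and accepts. This depends only on $\varphi|_Q$, even though $\cA$ is adaptive. Indeed, once the coins are fixed, a run that stays inside $Q$ is unaffected by the values outside $Q$. So Claim~\ref{clm:mask} gives $\EE\,a_Q(f)\le\EE\,a_Q(g_c)+N^2/M$ whenever $Q$ does not expose $c$.

Let $p_c$ be the probability, over $f$ and the coins, that the set queried by $\cA$ on $f$ exposes $c$. Then
\[
1-\delta\;\le\;\Pr[\cA\text{ accepts }f]
\;\le\; p_c+\sum_{Q\text{ not exposing }c}\Big(\EE\,a_Q(g_c)+\frac{N^2}{M}\Big)
\;\le\; p_c+\delta+\frac{2^NN^2}{M},
\]
because $\sum_Q\EE\,a_Q(g_c)=\Pr[\cA\text{ accepts }g_c]\le\delta$. Each run exposes at most $t$ colors, so
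\[
t\;\ge\;\sum_{c=1}^Kp_c\;\ge\;K\Big(1-2\delta-\frac{2^NN^2}{M}\Big).
\]
Now let $M\to\infty$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $\D=[n]^d$ and $N=n^d$, and number the points in lexicographic order. We assume $\eps N>1$, as Theorem~\ref{thm:main} is trivial otherwise. It remains to find an $\eps$-hard coloring with many colors.

When $n$ and $1/\eps$ are powers of $2$, one can be read off the hard functions of~\cite{CS14}. Cut $0,\ldots,N-1$ into $b=1/(2\eps)$ consecutive blocks of length $2\eps N$. If step $z$ lies inside block $k\in\{1,\ldots,b\}$ and $z$ is an odd multiple of $2^j$, let $h(z)=jb+k$. Steps between blocks get color $0$. For each $0\le j<\log(2\eps N)$, block $k$ splits into $\eps N$ pairs $x<y$ that differ only in the bit of weight $2^j$. These pairs are comparable in the grid and have $h(x,y)=jb+k$. A function reversing this color must be changed on every pair to become monotone. So the coloring is $\eps$-hard, and Theorem~\ref{thm:reduction} gives
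\[
t\ge(1-2\delta)\,\frac{\log(2\eps N)}{2\eps}.
\]
This finishes the proof for the parameters treated in~\cite{CS14,Bel18}. The next lemma is needed only to remove the divisibility assumptions.

\subsection{The hard coloring}\label{sec:coloring}

\begin{lemma}\label{lem:coloring}
If $1/N<\eps\le1/2$, then $[n]^d$ has an $\eps$-hard $K$-coloring with $K\ge\log_5(\eps N)/(9\eps)$.
\end{lemma}

\begin{proof}
A \emph{box} is a set $\{a_1\}\times\cdots\times\{a_{i-1}\}\times I\times[n]^{d-i}$, where $I\subseteq[n]$ is an interval. Its points are lexicographically consecutive. A box with more than one point has exactly one such description with $|I|\ge2$. We split it into \emph{children} by cutting $I$ into $\min(3,|I|)$ intervals whose lengths differ by at most one. Each child has between $1/5$ and $1/2$ of the points of its parent. Starting from $[n]^d$, this produces a tree of boxes whose leaves are the points.

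\smallskip\noindent\emph{The colors.}
Let $\ell=\lceil\log_5(\eps N)\rceil$, so that $5^{\ell-1}<\eps N$. For $1\le j\le\ell$, let $\cP_j$ consist of the maximal boxes in the tree among those with at most $5^j$ points. They partition the grid, and each has fewer than $5\eps N$ points. Each also has more than $5^{j-1}$ points, since it is the root or its parent has more than $5^j$. Hence no box lies in two of the families $\cP_j$, and none of these boxes is a leaf.

Collect the boxes of each $\cP_j$ greedily into groups, closing a group as soon as it covers at least $2\eps N$ points. A group covers fewer than $7\eps N$ points, and fewer than $2\eps N$ points are left over. The number $r$ of groups is at least $1$ because $\eps\le1/2$. So $N<(7r+2)\eps N\le9r\eps N$, that is, $r>1/(9\eps)$.

Number all the groups $1,\ldots,K$, first those of $\cP_1$, then those of $\cP_2$, and so on. We have $K\ge\ell/(9\eps)$. Color each grouped box with the number of its group, and every other box with $0$. Give step $z$ the color of the lowest common ancestor of the points $z-1$ and $z$.

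\smallskip\noindent\emph{Hardness.}
Suppose $g$ reverses a color $c\ge1$, and let $B\in\cP_j$ be a box of that color. By maximality, a proper descendant of $B$ can lie in $\cP_{j'}$ only for $j'<j$, so its color is below $c$. Thus the steps between children of $B$ have color $c$, and the steps within a child have smaller colors. Any $x<y$ in different children of $B$ therefore satisfy $h(x,y)=c$, and so $g(x)>g(y)$.

Partition $B$ into lines along the coordinate in which it is split. Each line is a chain of the grid. On such a line, a monotone function can agree with $g$ in only one child, hence on at most half of the points. The boxes of color $c$ are disjoint and cover at least $2\eps N$ points, so $g$ is $\eps$-far from monotone.
\end{proof}

\subsection{The final bound}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} to the coloring of Lemma~\ref{lem:coloring}. Since $9\log5<21$, every $(t,\eps,\delta)$-tester has
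\[
t\;\ge\;(1-2\delta)\,\frac{\log_5(\eps n^d)}{9\eps}\;\ge\;\frac{1-2\delta}{21}\cdot\frac{d\log n-\log\eps^{-1}}{\eps}.\qedhere
\]
\end{proof}

\section{Conclusion}

The lower bound of Chakrabarty and Seshadhri follows from two facts. A tester needs a constant fraction of a query for each color of a hard coloring, and the hypergrid has a hard coloring with $\Omega(\eps^{-1}\log(\eps n^d))$ colors. The first fact holds on every finite partial order. On which other domains does it give the right bound? Our argument also depends on taking $M$ very large, and it would be interesting to have an equally short proof for ranges as small as those in~\cite{Bel18}.

\begin{thebibliography}{GGL{\etalchar{+}}00}

\bibitem[AJL+12]{AJL+12}
G.~Asharov, A.~Jain, A.~L\'opez-Alt, E.~Tromer, V.~Vaikuntanathan, and D.~Wichs.
Multiparty computation with low communication, computation and interaction via threshold FHE.
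In \emph{EUROCRYPT}, 2012.

\bibitem[BB04]{BB04}
D.~Boneh and X.~Boyen.
Efficient selective-ID secure identity-based encryption without random oracles.
In \emph{EUROCRYPT}, 2004.

\bibitem[BBM12]{BBM12}
E.~Blais, J.~Brody, and K.~Matulef.
Property testing lower bounds via communication complexity.
\emph{Computational Complexity}, 21(2):311--358, 2012.

\bibitem[Bel18]{Bel18}
A.~Belovs.
Adaptive lower bound for testing monotonicity on the line.
In \emph{APPROX/RANDOM}, 2018. arXiv:1801.08709.

\bibitem[BRY14]{BRY14}
E.~Blais, S.~Raskhodnikova, and G.~Yaroslavtsev.
Lower bounds for testing properties of functions over hypergrid domains.
In \emph{IEEE Conference on Computational Complexity}, 2014.

\bibitem[CS13]{CS13}
D.~Chakrabarty and C.~Seshadhri.
Optimal bounds for monotonicity and Lipschitz testing over hypercubes and hypergrids.
In \emph{STOC}, pages 419--428, 2013.

\bibitem[CS14]{CS14}
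D.~Chakrabarty and C.~Seshadhri.
An optimal lower bound for monotonicity testing over hypergrids.
\emph{Theory of Computing}, 10(17):453--464, 2014. arXiv:1304.5264.

\bibitem[EKK+00]{EKK+00}
F.~Erg\"un, S.~Kannan, R.~Kumar, R.~Rubinfeld, and M.~Viswanathan.
Spot-checkers.
\emph{Journal of Computer and System Sciences}, 60(3):717--751, 2000.

\bibitem[Fis04]{Fis04}
E.~Fischer.
On the strength of comparisons in property testing.
\emph{Information and Computation}, 189(1):107--116, 2004.

\bibitem[GGL+00]{GGLRS00}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky.
Testing monotonicity.
\emph{Combinatorica}, 20(3):301--337, 2000.

\bibitem[TYM14]{TYM14}
I.~Teranishi, M.~Yung, and T.~Malkin.
Order-preserving encryption secure beyond one-wayness.
In \emph{ASIACRYPT}, 2014.

\end{thebibliography}

\end{document}
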